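\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\IC{{\mathbb C}}\def\IR{{\mathbb R}}\def\IF{{\mathbb F}}
\def\bM{{\mathbb M}}\def\bV{{\mathbf V}}\def\bW{{\mathbf W}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Parallel pairs and unitarily invariant norms]
{Linear maps preserving parallel pairs\\ with respect to unitarily invariant norms}
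\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matrices $A$ and $B$ are called parallel if $\|A+\mu B\|=\|A\|+\|B\|$ for a unimodular
scalar $\mu$. We determine the linear maps, bijective or not, which preserve this
relation for an arbitrary unitarily invariant norm on real or complex rectangular
matrices. If the norm is not strictly convex, they have rank at most one or are multiples
of $X\mapsto UXV$ or $X\mapsto UX^tV$ with $U,V$ unitary, apart from explicit exceptions
on $2\times2$ and on real $4\times4$ matrices. For the Ky-Fan $k$-norms with $k\ge2$ we
also treat operators on Hilbert spaces of any dimension, and maps with values in any
normed space.
\end{abstract}

\maketitle

\section{Introduction}

Two vectors $x,y$ of a normed space over $\IF=\IC$ or $\IR$ are \emph{parallel}, written
$x\parallel y$, when $\|x+\mu y\|=\|x\|+\|y\|$ for a scalar $\mu$ of modulus one. If one
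can take $\mu=1$, they form a \emph{triangle equality attaining} (TEA) pair. By a
\emph{preserver} we mean a linear map $T$ for which $x\parallel y$ implies
$Tx\parallel Ty$. Every linear map preserving TEA pairs is a preserver. The obvious
preservers are the multiples of isometries and the maps of rank at most one. For a strictly
convex norm only dependent vectors are parallel, so all linear maps are preservers. For
other norms one asks whether the obvious preservers are the only ones.

Let $\bM_{m,n}(\IF)$ be the space of $m\times n$ matrices, where $2\le m\le n$, and write
$\bM_n(\IF)$ if $m=n$. Over $\IR$, ``unitary'' will mean ``orthogonal''. A norm is
\emph{unitarily invariant} if it depends only on the singular values
$s_1(X)\ge\dots\ge s_m(X)$. Examples are the Frobenius norm $\|X\|_F$, which comes from
$\langle X,Y\rangle=\tr(Y^*X)$, and the Ky-Fan $k$-norms
$\|X\|_{(k)}=s_1(X)+\dots+s_k(X)$. The \emph{standard} maps
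\[
X\mapsto UXV\qquad\text{and, if $m=n$,}\qquad X\mapsto UX^tV\qquad(U,V\text{ unitary})
\]
are isometries of all these norms.

Kuzma, Li, Poon and Singla \cite{KLPS} proved that a bijective preserver on $\bM_n(\IF)$
with the Ky-Fan $k$-norm, $1<k\le n$, is a multiple of an isometry. They proposed
extensions to rectangular matrices, to unitarily invariant norms that are not strictly
convex, and to operators on Hilbert spaces \cite[Section~4]{KLPS}. For the spectral norm
$s_1$, all preservers on $\bM_{m,n}(\IF)$ were found by Li, Tsai, Wang and Wong
\cite{LTWW}, who later studied bijective preservers on $C^*$-algebras and on operator
spaces with the operator norm \cite{LTWW2}. Related work concerns the $k$-numerical radius
\cite{KLPS2}, general real normed spaces \cite{MMPS}, and maps defined on $\ell_p$
\cite{Mal}.

In this paper we solve the problem for every unitarily invariant norm on
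$\bM_{m,n}(\IF)$, without assuming bijectivity. Outside $\bM_2(\IF)$ and $\bM_4(\IR)$, a
single line segment in the unit sphere forces each preserver of rank at least two to be a
multiple of a standard map. Complex matrices are treated in Section~\ref{s:complex} and
real matrices in Section~\ref{s:real}, including the exceptional sizes. In
Section~\ref{s:op} we return to the Ky-Fan $k$-norms, $k\ge2$, now for operators between
arbitrary Hilbert spaces. With one family of exceptions, a preserver of rank at least two
into \emph{any} normed space is a multiple of an isometry. An example in
Section~\ref{s:final} shows that the result for general unitarily invariant norms fails in
infinite dimensions.

The proofs in \cite{KLPS,LTWW} start from an explicit description of the matrices parallel
to a given one, which is not available for a general norm. We study instead the semigroup
formed by the preservers, in the spirit of the overgroup method of \cite{DL}.

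\section{Results on complex matrices}\label{s:complex}

Our first result is the following.

\begin{theorem}\label{t:complex}
Let $\|\cdot\|$ be a unitarily invariant norm on $\bM_{m,n}(\IC)$ which is not strictly
convex. If $m=n=2$, assume that it is not a multiple of the spectral norm. A linear map
$T\colon\bM_{m,n}(\IC)\to\bM_{m,n}(\IC)$ preserves parallel pairs if and only if it has
rank at most one or is a positive multiple of a standard map.
\end{theorem}

The spectral norm on $\bM_2(\IC)$ does have further preservers; they are listed in
\cite[Theorem~1.2]{LTWW}.

\begin{corollary}\label{c:tea}
For a norm as in Theorem~\ref{t:complex}, the nonzero linear maps preserving TEA pairs are
the positive multiples of standard maps.
\end{corollary}

We will use two known results.
\begin{itemize}
\item[(A)] \cite{LT,DL}; see also \cite{CLS}. If a unitarily invariant norm on
$\bM_{m,n}(\IF)$ is not a multiple of $\|\cdot\|_F$, then each of its linear isometries is
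standard, or else the space is $\bM_4(\IR)$ and the map is an isometry of
$\|\cdot\|_{(2)}$.
\item[(B)] \cite{Th}. Let $a_1,\dots,a_m\in\IR$ with $|a_1|\ge\dots\ge|a_m|$. A real
$m\times m$ matrix with these diagonal entries and with singular values
$s_1\ge\dots\ge s_m$ exists if $\sum_{i\le j}|a_i|\le\sum_{i\le j}s_i$ for all $j$ and
$\sum_{i<m}|a_i|-|a_m|\le\sum_{i<m}s_i-s_m$.
\end{itemize}
The proof of Theorem~\ref{t:complex} has three steps.

{\bf Step 1.} The unit sphere contains a segment of diagonal matrices, and a map of rank at
least two is injective on the span of almost every unitary translate of that segment.

{\bf Step 2.} A closed semigroup of preservers which contains the multiples of standard
maps, but no map of rank one, consists of multiples of Frobenius isometries.

{\bf Step 3.} No map of rank one is a limit of preservers of higher rank.

We carry out the first two steps over both fields. Until the end of Section~\ref{s:real},
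$\bM=\bM_{m,n}(\IF)$ carries a unitarily invariant norm which is not strictly convex. We
write $\cK$ for the compact group of maps $X\mapsto UXV$ with $U,V$ unitary, $\cK_0$ for
its identity component, and $E_{ij}$ for the matrix units.

\subsection{Segments in the unit sphere}

For a nonzero vector $x$ of a normed space, let $J(x)$ be the set of norm-one functionals
$g$ with $g(x)=\|x\|$. By the Hahn--Banach theorem,
\begin{equation}\label{e:HB}
x\parallel y\quad\Longleftrightarrow\quad |g(y)|=\|y\|\ \text{ for some }g\in J(x),
\end{equation}
and TEA pairs are described in the same way by $g(y)=\|y\|$. A two-dimensional space has a
point $x$ with a unique supporting functional, and no nonzero vector in the kernel of that
functional is parallel to $x$. Hence
\begin{equation}\label{e:dim1}
\text{a subspace of pairwise parallel vectors has dimension at most one.}
\end{equation}
Both parallel pairs and TEA pairs are stable under limits.

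\begin{lemma}\label{l:functional}
Let $x,y$ be vectors of a normed space and let $I\subseteq\IR$ be an interval of positive
length. If the vectors $x+ty$, $t\in I$, are pairwise parallel, then there is a functional
$g$ of norm at most one with $|g(x+ty)|=\|x+ty\|$ for all $t\in I$.
\end{lemma}

\begin{proof}
The case $x=y=0$ is trivial. Otherwise we shift $t$ so that $0$ is interior to $I$,
$x\ne0$, and the convex function $t\mapsto\|x+ty\|$ is differentiable at $0$. Then
$\re h(y)$ equals this derivative for every $h\in J(x)$. Choose $g\in J(x)$ with
$|\im g(y)|$ maximal. Then $|h(x+ty)|\le|g(x+ty)|$ for all $h\in J(x)$ and real $t$, and
\eqref{e:HB} finishes the proof.
\end{proof}

Call a pair $(A,B)$ in $\bM$ \emph{flat} if $B\ne0$ and $\|A\pm B\|\le\|A\|$. Then $A,B$
are linearly independent, and the matrices $A+tB$, $-1\le t\le1$, have equal norms and are
pairwise TEA. Conversely, a TEA pair of distinct norm-one matrices $X,Y$ gives the flat
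pair $(X+Y,X-Y)$. Thus the span of two independent parallel matrices contains a flat pair.

\begin{lemma}\label{l:flat}
Let $(A,B)$ be a flat pair.
\begin{itemize}
\item[(a)] It is a limit of flat pairs $(A',B')$ with the same span and with
$\re\langle A',B'\rangle\ne0$.
\item[(b)] Suppose that $A$ is diagonal and $\re\langle A,B\rangle\ne0$, and let $B_d$ be
the diagonal part of $B$. Then $(A,(1-s)B+sB_d)$ is flat for $0\le s\le1$.
\item[(c)] There is a flat pair of real diagonal matrices.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $(A+tB,(1-t)B)$ with small $t>0$. For (b), note that $X\mapsto X_d$ is the
average of the maps $X\mapsto\Sigma X(\Sigma\oplus\Sigma')$, where $\Sigma,\Sigma'$ are
diagonal sign matrices of sizes $m$ and $n-m$. These maps lie in $\cK$ and fix $A$, which
gives the norm inequalities. The matrix $(1-s)B+sB_d$ is nonzero because its inner product
with $A$ does not depend on $s$. For (c), use (a) and a singular value decomposition to
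make $A$ real and diagonal. Since $\|\overline X\|=\|X\|$, the pair $(A,\re B_d)$ is flat,
the real part being taken entrywise.
\end{proof}

From now on we fix a flat pair $(D,D')$ of real diagonal matrices, with diagonals
$d,d'\in\IR^m$.

The space $\bM_2(\IR)$ is the orthogonal sum of the plane $\bV_1$ of multiples of
rotations and the plane $\bV_2$ of multiples of reflections, and $\cK$ permutes these
planes. A linear map defined on $\bM$ is \emph{nondegenerate} if it has rank at least two
and, in case $\bM=\bM_2(\IR)$, vanishes on neither $\bV_1$ nor $\bV_2$.

\begin{lemma}\label{l:generic}
Let $T$ be a nondegenerate linear map from $\bM$ to a vector space, and let $A,B$ be
linearly independent diagonal matrices. Then $T\kappa A$ and $T\kappa B$ are linearly
independent for almost all $\kappa\in\cK$. In particular, the range of a nondegenerate
preserver $T\colon\bM\to\bM$ contains a flat pair.
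\end{lemma}

\begin{proof}
Otherwise the real analytic function $\kappa\mapsto T\kappa A\wedge T\kappa B$ vanishes on
a component of $\cK$. After composing $T$ with an element of $\cK$, this component is
$\cK_0$. Choose $i<j$ with $\delta=A_{ii}B_{jj}-A_{jj}B_{ii}\ne0$. There are
$\sigma,\tau\in\cK_0$ which act on diagonal matrices by interchanging, respectively
negating, the entries in positions $i$ and $j$. On the exterior square,
\[
(1-\sigma)(1+\tau)(A\wedge B)=4\delta\,E_{ii}\wedge E_{jj}.
\]
Writing $T_x(y)=T(xy^t)$, we conclude that
\begin{equation}\label{e:orth}
T_x(y)\wedge T_{x'}(y')=0\qquad\text{whenever }x\perp x',\ y\perp y'.
\end{equation}

Let $n\ge3$. The vectors $x$ with $T_x=0$ form a proper subspace, so there is an
orthonormal basis of $\IF^m$ avoiding it. Let $x,x'$ be two members of this basis. By
\eqref{e:orth}, $T_x(y'^\perp)\subseteq\IF\,T_{x'}(y')$ whenever $T_{x'}(y')\ne0$. So
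$T_x$ has rank at most one on a dense set of hyperplanes, hence on all hyperplanes. As
$n\ge3$, it has rank one. Taking $y'$ such that also $y'^\perp\ne\ker T_x$, we see that
$T_x$ and $T_{x'}$ have the same range. Thus $T$ has rank one, a contradiction.

Let $n=2$. By \eqref{e:orth}, $T\kappa$ has rank at most one on the diagonal matrices for
every $\kappa\in\cK$. So $TU$ and $TU'$ are dependent whenever $U,U'$ are unitary and
$U^*U'$ is unitarily diagonalizable over $\IF$. Over $\IC$ this applies to any two
unitaries, and over $\IR$ to any rotation and any reflection. In both cases nondegeneracy
is contradicted.

For the last assertion, apply the first one to the parallel matrices $D\pm D'$.
\end{proof}

Call a nonzero functional $f=\langle\cdot,F\rangle$ on $\bM$ \emph{regular}, unless
$m=n=2$ and $F$ is a multiple of a unitary matrix.

\begin{lemma}\label{l:diag}
If $f$ is regular, then every sufficiently small $a\in\IR^m$ equals
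$(f(\kappa E_{ii}))_{i=1}^m$ for some $\kappa\in\cK$. Consequently, no map
$X\mapsto f(X)Z$ with $f$ regular and $Z\ne0$ preserves TEA pairs.
\end{lemma}

\begin{proof}
The vectors $(f(\kappa E_{ii}))_i$ are the conjugates of the diagonals of the matrices in
$\cK F$. One of these matrices has a real leading $m\times m$ block whose singular values
satisfy $s_1+\dots+s_{m-1}>s_m$: diagonalize $F$ and, if $m=2<n$, interchange the second
and third columns. Now apply (B). Choosing $a$ with $|d\cdot a|<|d'\cdot a|$, we get a TEA
pair $\kappa(D\pm D')$ on which $f$ takes real values of opposite signs.
\end{proof}

\subsection{Semigroups of preservers}

\begin{lemma}\label{l:frob}
Let $\bW\subseteq\bM$ be a subspace containing a flat pair, and let $T\colon\bM\to\bM$ be
linear. Suppose that, for each $\kappa\in\cK$, the function $X\mapsto\|T\kappa X\|_F$ is
constant on $\bW_1=\{X\in\bW:\|X\|_F=1\}$. Then $T$ is a multiple of a Frobenius isometry.
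\end{lemma}

\begin{proof}
The set $\bW_1$ is connected. The singular values are not all constant on it, for
otherwise $\|\cdot\|$ would be Euclidean on $\bW$.

Define $\Phi_X\colon\bM_n(\IF)\to\bM_m(\IF)$ by $\Phi_X(Y)=XYX^*$. The matrix entries of
$\Phi_X$ are the products $X_{ij}\overline{X_{pq}}$, so $\|TX\|_F^2=\lambda(\Phi_X)$ for a
linear functional $\lambda$ on $\operatorname{Hom}(\bM_n(\IF),\bM_m(\IF))$. Under unitary
similarity, square matrices split orthogonally into inequivalent absolutely irreducible
subspaces. Over $\IC$ these are the scalar and the traceless matrices; over $\IR$ they are
the scalar, the traceless symmetric, and the skew-symmetric matrices. Accordingly,
$\operatorname{Hom}(\bM_n(\IF),\bM_m(\IF))$ splits into blocks which are inequivalent
irreducible modules for the product of the two unitary groups. By hypothesis, $\lambda$
annihilates the submodule generated by $\Phi_X-\Phi_{X'}$ for $X,X'\in\bW_1$. Therefore
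$\lambda$ vanishes on each block in which the component of $\Phi_X$ is not constant on
$\bW_1$. We examine the blocks in turn.

The two components joining scalar matrices with traceless (symmetric) ones determine
$XX^*$ and $X^*X$, respectively, for $X\in\bW_1$. So they are not constant.

The component between the traceless (symmetric) matrices, and over $\IR$ also the one
between the skew-symmetric matrices, has all $s_i(X)s_j(X)$, $i<j$, among its singular
values. To see this, take $X$ diagonal and apply $\Phi_X$ and its adjoint to
$E_{ij}\pm E_{ji}$. If such a component were constant, each $s_is_j$ would take finitely
many values on $\bW_1$, hence just one. The identity
$s_1^2(1-s_1^2)=\sum_{j>1}(s_1s_j)^2$ would then make $s_1$ constant, and with it every
$s_j$. So these components are not constant either.

Over $\IR$, the components joining symmetric with skew-symmetric matrices are zero for all
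$X$. Hence only the component between the scalar matrices contributes to
$\lambda(\Phi_X)$, and it is proportional to $\|X\|_F^2$.
\end{proof}

The next proof begins with a familiar minimal rank argument for matrix semigroups; compare
\cite[Chapter~3]{RR}.

\begin{proposition}\label{p:semigroup}
Let $\cS$ be a closed semigroup of preservers on $\bM$ containing all scalar multiples of
the elements of $\cK$. If its nonzero elements are nondegenerate, then they are the
positive multiples of the elements of a compact group $\cG\supseteq\cK$ of Frobenius
isometries.
\end{proposition}

\begin{proof}
Let $T\in\cS$ have minimal positive rank $r$. Its range $\bW$ contains a flat pair by
Lemma~\ref{l:generic}. Let $\cH$ be the closure of the semigroup $\{TS|_\bW:S\in\cS\}$. If
$R\in\cH$, then $RT\in\cS$, so $R$ is zero or invertible. By compactness and homogeneity,
$|\det R|\ge c\|R\|^r$ on $\cH$ for some $c>0$. Moreover $\cH\ne\{0\}$, since $\cK$ acts
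irreducibly. Thus $\{R\in\cH:|\det R|=1\}$ is a nonempty compact semigroup of invertible
maps. It is therefore a compact group, and it preserves a Euclidean norm $|\cdot|$ on
$\bW$. Hence there are numbers $\rho(\kappa)\ge0$ with
\[
|T\kappa X|^2=\rho(\kappa)|X|^2\qquad(X\in\bW,\ \kappa\in\cK).
\]
The average of the left side over $\cK$ is a positive multiple of $\|X\|_F^2$, again by
irreducibility. So $|\cdot|$ is proportional to $\|\cdot\|_F$, and Lemma~\ref{l:frob}
shows that $T$ is a multiple of a Frobenius isometry. In particular $r=mn$, so the
argument applies to every nonzero element of $\cS$. The Frobenius isometries in $\cS$ form
a closed subsemigroup of a compact group, hence a group.
\end{proof}

\subsection{Limits of rank one}

In this subsection $\IF=\IC$. Given a regular functional $f$, put
$a_i(\kappa)=f(\kappa E_{ii})$. Let $\Omega_f$ be the set of matrices $A=\kappa(D+tD')$,
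with $\kappa\in\cK$ and $-1<t<1$, such that
\[
a_i(\kappa)\in\IR\setminus\{0\}\ \text{ for all }i,\qquad f(A)=0,\qquad f(\kappa D')\ne0.
\]

\begin{lemma}\label{l:omega}
If $f$ is regular and $\ell$ is a complex linear functional with $\re\ell=0$ on
$\Omega_f$, then $\ell\in\IC f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:diag} there is $\kappa_0$ such that $a=(a_i(\kappa_0))_i$ is real, has no
zero entry, and satisfies $|d\cdot a|<|d'\cdot a|$. Let $\epsilon_i=\sgn a_i(\kappa_0)$
and $b_i(\kappa)=\ell(\kappa E_{ii})$. On the set $\cK^\times\subseteq\cK$ where no $a_i$
vanishes, define the real analytic functions
\[
\alpha_i=\epsilon_i|a_i|,\qquad \beta_i=\re(b_i\alpha_i/a_i).
\]
For $\kappa$ near $\kappa_0$, let $\kappa'X=\kappa(\diag(\alpha_i/a_i)X)$. Then
$f(\kappa'E_{ii})=\alpha_i$ and $\re\ell(\kappa'E_{ii})=\beta_i$, and
$\kappa'(D+tD')\in\Omega_f$ for $t=-(d\cdot\alpha)/(d'\cdot\alpha)$. The hypothesis gives
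\begin{equation}\label{e:cb}
\sum_ic_i\beta_i=0,\qquad\text{where}\quad c_i=\sum_{j\ne i}(d_id'_j-d'_id_j)\alpha_j.
\end{equation}
Write $\kappa E_{ii}=x_iy_i^t$. The zero set of $a_i$ is the preimage of the complex
hypersurface $f(xy^t)=0$ under the submersion $\kappa\mapsto([x_i],[y_i])$ onto a product
of projective spaces. It has real codimension two, so $\cK^\times$ is connected and
\eqref{e:cb} holds on all of $\cK^\times$.

Since $d,d'$ are independent, some $c_i$, say $c_1$, is a nonzero linear form in the
remaining $\alpha_j$. By Lemma~\ref{l:diag} there is a point $\kappa_1$ at which
\begin{equation}\label{e:k1}
a_1=0,\qquad a_2\cdots a_m\ne0,\qquad c_1\ne0.
\end{equation}
All $c_i$, and all $\beta_j$ with $j>1$, are continuous at $\kappa_1$. So \eqref{e:cb}
shows that $\beta_1$ has a limit as $\kappa\to\kappa_1$ within $\cK^\times$. On the other
hand, the polynomial $f(xy^t)$ is an open map, so $a_1/|a_1|$ takes every unimodular value
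in each neighborhood of $\kappa_1$. This forces $b_1(\kappa_1)=0$. The same reasoning
applies to all zeros of $a_1$ near $\kappa_1$. Hence $\ell(xy^t)$ vanishes at all zeros of
$f(xy^t)$ near the point $(x_1,y_1)$ corresponding to $\kappa_1$. It is therefore divisible
by each irreducible factor of $f(xy^t)$ which vanishes at that point.

If $f(xy^t)$ is irreducible, we are done. Otherwise $f(xy^t)=p(x)q(y)$ with linear forms
$p,q$. Then we can choose $\kappa_1$ anew so that $(p(x_i))_i$ and $(q(y_i))_i$ are both
positive multiples of the former vector $(0,|a_2|^{1/2},\dots,|a_m|^{1/2})$. This keeps
\eqref{e:k1}, and both factors vanish at $(x_1,y_1)$. So $\ell(xy^t)$ is again a multiple
of $f(xy^t)$.
\end{proof}

\begin{proposition}\label{p:limit}
If $f$ is regular and $Z\ne0$, then $X\mapsto f(X)Z$ is not a limit of preservers of rank
at least two.
\end{proposition}

\begin{proof}
Suppose that such preservers $T_j$ converge to this map. We may assume $\|Z\|=1$. Choose a
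functional $g_0$ and a matrix $X_0$ with $g_0(Z)=f(X_0)=1$. Put $f_j=g_0\circ T_j$ and
$Z_j=T_jX_0/f_j(X_0)$ for large $j$, so that $f_j\to f$ and $Z_j\to Z$. Write
\[
T_jX=f_j(X)Z_j+\varepsilon_jR_jX,\qquad \|R_j\|=1,\quad 0<\varepsilon_j\to0 .
\]
Then $g_0\circ R_j=0$ and $R_jX_0=0$. Along a subsequence, $R_j$ converges to a map
$R\ne0$ with $g_0\circ R=0$ and $RX_0=0$. We claim that
\begin{equation}\label{e:lines}
\text{the matrices }(z+s)Z+RA,\ s\in\IR,\text{ are pairwise parallel}
\end{equation}
for each $z\in\IC$ and each $A=\kappa(D+tD')\in\Omega_f$.

Choose $p$ with $d_p+td'_p\ne0$, and let $\kappa_\theta$ be multiplication of the $p$th
row by $e^{i\theta}$, followed by $\kappa$. At $(u,\theta)=(t,0)$, the function
$f(\kappa_\theta(D+uD'))$ vanishes, and its partial derivatives are the nonzero real number
$f(\kappa D')$ and the nonzero imaginary number $i(d_p+td'_p)a_p(\kappa)$. The implicit
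function theorem gives $(t_j,\theta_j)\to(t,0)$ with
$f_j(\kappa_{\theta_j}(D+t_jD'))=\varepsilon_jz$. For real $s$ it follows that
\[
\varepsilon_j^{-1}T_j\kappa_{\theta_j}\bigl(D+(t_j+\varepsilon_js)D'\bigr)
\longrightarrow\bigl(z+sf(\kappa D')\bigr)Z+RA .
\]
For any two values of $s$, the matrices on the left are parallel once $j$ is large. This
proves \eqref{e:lines}.

Apply Lemma~\ref{l:functional} to \eqref{e:lines} with $z=0$. We get $g_1$ of norm at most
one with $|g_1(sZ+RA)|=\|sZ+RA\|$ for all real $s$. Letting $s\to\infty$ shows
$|g_1(Z)|=1$, so we may assume $g_1\in J(Z)$. Each $g\in J(Z)$ then satisfies
$|s+g(RA)|\le|s+g_1(RA)|$ for all real $s$, whence $\re g(RA)=\re g_1(RA)$.

Thus, for $g,g'\in J(Z)$, the functional $(g-g')\circ R$ has zero real part on $\Omega_f$.
By Lemma~\ref{l:omega} it is a multiple of $f$, so it vanishes on $\Omega_f$. Hence for
$A\in\Omega_f$ the number $z=-g(RA)$ does not depend on $g\in J(Z)$. Dividing by $s$ and
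letting $s\to\infty$ in \eqref{e:lines}, we get $Z\parallel zZ+RA$. Now \eqref{e:HB} gives
$zZ+RA=0$, and applying $g_0$ shows that $RA=0$.

So $R$ vanishes on $\Omega_f$. By Lemma~\ref{l:omega}, each entry of $RX$ is a constant
multiple of $f(X)$. Since $RX_0=0$, we reach the contradiction $R=0$.
\end{proof}

\begin{proposition}\label{p:closure}
The closure $\cS$ of the set of preservers of rank at least two is a semigroup. If it
contains a map of rank one, then $m=n=2$ and the norm is a multiple of the spectral norm.
\end{proposition}

\begin{proof}
Let $T_1,T_2$ be preservers of rank at least two. By Lemmas~\ref{l:generic} and
\ref{l:flat}, for some $\kappa_0\in\cK$ the range of $\kappa_0T_2$ contains matrices $A,B$
such that $A$ is diagonal and $(A,B_d)$ is flat. As $A\wedge B_d$ is an average of elements
$\kappa A\wedge\kappa B$, Lemma~\ref{l:generic} shows that
$T_1\kappa A\wedge T_1\kappa B\ne0$ for some $\kappa$. So $T_1\kappa T_2$ has rank at least
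two for some $\kappa$, and then, by analyticity, for a dense set of $\kappa$ in the
connected group $\cK$. Hence $T_1T_2\in\cS$, and $\cS$ is a semigroup.

Now let preservers $T_j$ of rank at least two converge to a nonzero map $X\mapsto f(X)Z$.
By Proposition~\ref{p:limit}, $m=n=2$ and $f=\langle\cdot,F\rangle$ with $F$ a multiple of
a unitary matrix. We will twice use the following observation. Let $\cR$ be a real
subspace with $\bM_2(\IC)=\cR\oplus i\cR$. Then a convex set of complex multiples of
elements of $\cR$ lies in a complex line or in a single space $\mu\cR$, $|\mu|=1$. Indeed,
these multiples are the simple tensors of $\IC\otimes_\IR\cR$, and a convex set of simple
tensors has a common factor.

First we show that $Z$ is a multiple of a unitary matrix. The multiples of unitaries are
the complex multiples of elements of the real space $\cQ=\IR\cdot\mathrm{SU}(2)$, on which
$\langle\cdot,\cdot\rangle$ is real. For $\kappa\in\cK$, the map
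$X\mapsto f(\kappa T_jX)Z$ lies in $\cS$, so by Proposition~\ref{p:limit} the functional
$f\circ\kappa T_j$ is zero or not regular. This means that the adjoint $T_j^*$ sends
unitaries to multiples of unitaries. Since it has rank at least two, the observation gives
$T_j^*\cQ\subseteq\mu_j\cQ$, and so $T_j\cQ\subseteq\bar\mu_j\cQ$. Hence
$f(F)Z=\lim T_jF$ is a multiple of a unitary matrix.

Choose $\kappa$ such that $(f(\kappa E_{11}),f(\kappa E_{22}))$ is a nonzero multiple of
$(1,i)$. For the flat pair $(A,B)=(\kappa D,\kappa D')$, the numbers $f(A),f(B)$ are then
independent over $\IR$. By Lemma~\ref{l:generic}, after a small change of $\kappa$ we also
have $T_jA,T_jB$ linearly independent for all $j$. For large $j$ the function
$t\mapsto\|T_j(A+tB)\|$ is not affine on $[-1,1]$, since its limit is not. Fix such a $j$,
and let $g=\langle\cdot,G\rangle$ be given by Lemma~\ref{l:functional} for the segment
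$\{T_j(A+tB):|t|\le1\}$.

Suppose that $G$ is invertible, with polar decomposition $G=UP$. If $g(X)=\|X\|$, then $X$
maximizes $\re g$ on $\cK X$, so $XG^*$ and $G^*X$ are Hermitian. For $Y=U^*X$ this says
that $YP$ and $PY$ are Hermitian. Then $P^2Y=PY^*P=YP^2$, so $Y$ commutes with $P$ and is
Hermitian. Thus our segment consists of complex multiples of elements of
$\cR=\{UY:Y=Y^*\}$, and by the observation it lies in one space $\mu\cR$. Then $\bar\mu g$
is real and has no zero on the segment, so the norm is affine there. This is a
contradiction.

Hence $G$ has rank one. As $g$ has norm at most one, $s_1(G)\le\|E_{11}\|$, and so
$\|T_jA\|=|g(T_jA)|\le\|E_{11}\|\,s_1(T_jA)$. In the limit,
$\|Z\|\le\|E_{11}\|\,s_1(Z)$, that is, $\|I_2\|\le\|E_{11}\|$. Since always
$\|E_{11}\|s_1(X)\le\|X\|\le\|I_2\|s_1(X)$, the norm is a multiple of $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
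Only necessity needs proof. By Propositions~\ref{p:closure} and \ref{p:semigroup}, the
preservers of rank at least two are the positive multiples of the elements of a compact
group $\cG$ with $\cK\subseteq\cG\subseteq\mathrm U(mn)$. The Lie algebra of
$\mathrm U(mn)$ is the direct sum of that of $\cK$ and an irreducible $\cK$-module
isomorphic to $\mathfrak{su}(m)\otimes\mathfrak{su}(n)$. So either $\cG=\mathrm U(mn)$, or
$\cK$ has finite index in $\cG$.

In the first case, some element of $\cG$ sends the parallel matrices $D\pm D'$ to
independent matrices supported in the first row. This is impossible, because the norm is
Euclidean there. So $\cG E_{11}$ is a finite union of $\cK$-orbits, and it is not the whole
Frobenius unit sphere. Its convex hull is the unit ball of a $\cG$-invariant norm which is
not a multiple of $\|\cdot\|_F$. By (A), all elements of $\cG$ are standard.
\end{proof}

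\begin{proof}[Proof of Corollary~\ref{c:tea}]
We must exclude the nonzero maps $X\mapsto f(X)Z$. For regular $f$, use
Lemma~\ref{l:diag}. For other $f$, the proof of Proposition~\ref{p:closure} gave a flat
pair $(A,B)$ with $f(A),f(B)$ independent over $\IR$. The images of $A\pm B$ are then not
a TEA pair.
\end{proof}

\section{Results on real matrices}\label{s:real}

Over $\IR$ there are two exceptional sizes. Let $\Gamma$ be the group of linear isometries
of $(\bM_4(\IR),\|\cdot\|_{(2)})$. It contains a nonstandard map $\mathbb L$, and each of
its nonstandard elements is obtained from $\mathbb L$ by composing with standard maps on
both sides; see \cite{JLL} and \cite[Section~3]{KLPS}.

\begin{theorem}\label{t:real}
Let $\|\cdot\|$ be a unitarily invariant norm on $\bM_{m,n}(\IR)$, $(m,n)\ne(2,2)$, which
is not strictly convex. For a nonzero linear map $T$ of this space into itself, the
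following are equivalent.
\begin{itemize}
\item[(a)] $T$ preserves parallel pairs and has rank at least two.
\item[(b)] $T$ preserves TEA pairs.
\item[(c)] $T$ is a positive multiple of a standard map; or $m=n=4$, the map $\mathbb L$
is a preserver for $\|\cdot\|$, and $T$ is a positive multiple of an element of $\Gamma$.
\end{itemize}
\end{theorem}

Step 3 of Section~\ref{s:complex} is replaced by the next proposition, which includes the
case $m=n=2$. For bijective maps it holds in every finite-dimensional real normed space
\cite{MMPS}.

\begin{proposition}\label{p:tea}
Every nondegenerate preserver on $\bM_{m,n}(\IR)$ preserves TEA pairs.
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{e:mid}
\|T(A+B)\|+\|T(A-B)\|=2\|TA\|
\end{equation}
for each flat pair $(A,B)$. If $TA,TB$ are independent, the functional of
Lemma~\ref{l:functional} has no zero on the segment joining $T(A\pm B)$. It has constant
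sign there, and \eqref{e:mid} follows.

In general, by continuity and Lemma~\ref{l:flat}(a) we may assume
$\langle A,B\rangle\ne0$. Composing $T$ with an element of $\cK$, we may assume that $A$ is
diagonal. Put $B_s=(1-s)B+sB_d$. The analytic function
$(\kappa,s)\mapsto T\kappa A\wedge T\kappa B_s$ on $\cK_0\times\IR$ is nonzero at some
point with $s=1$, by Lemma~\ref{l:generic}. So $(A,B)$ is a limit of flat pairs
$(\kappa A,\kappa B_s)$, $0\le s\le1$, with independent images, and \eqref{e:mid} follows
by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Clearly (c) implies (a), and (a) implies (b) by Proposition~\ref{p:tea}. The linear maps
preserving TEA pairs form a closed semigroup $\cS$, whose nonzero elements are
nondegenerate by Lemma~\ref{l:diag}. Let $\cG$ be the group given by
Proposition~\ref{p:semigroup}. The norm $X\mapsto\int_\cG\|SX\|\,dS$ is $\cG$-invariant,
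and $D\pm D'$ is a TEA pair for it. So it is a unitarily invariant norm which is not a
multiple of $\|\cdot\|_F$. By (A), each element of $\cG$ is standard or lies in $\Gamma$.
If $\cG$ has a nonstandard element, then $\mathbb L\in\cG$. Thus (b) implies (c).
\end{proof}

On $\bM_4(\IR)$, a bijective preserver need not be a multiple of an isometry.

\begin{example}
Let $\nu(X)=\int_\Gamma s_1(SX)\,dS$ and $\|X\|=\nu(X)+s_1(X)$. A pair $X,Y$ is TEA for
$\|\cdot\|$ exactly when $SX,SY$ is TEA for $s_1$ for all $S\in\Gamma$. So $\mathbb L$
preserves TEA pairs. If $\mathbb L$ were a multiple of an isometry of $\|\cdot\|$, it
would be an isometry, because $\Gamma$ is compact. It would then be an isometry of $s_1$,
and these are standard \cite[Theorem~1.1]{LTWW}.

It remains to check that $\|\cdot\|$ is not strictly convex. Let $A=E_{11}$,
$B=E_{11}+E_{22}$ and $S\in\Gamma$. As $S$ is also a Frobenius isometry,
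$\|SB\|_{(2)}=\|SB\|_F^2=2$, so $SB=I_2\oplus0$ in suitable orthonormal bases. Moreover
$\langle SA,SB\rangle=\|SA\|_{(2)}$. Recall from \cite[Corollary~3.2]{Li} that
\begin{equation}\label{e:face}
\langle X,I_k\oplus0\rangle=\|X\|_{(k)}\quad\Longrightarrow\quad
X=P\oplus Z,\quad P\ge0,\quad s_1(Z)\le s_k(P),
\end{equation}
where $P$ is $k\times k$. Hence $SA,SB$ is TEA for $s_1$, and $A,B$ is TEA for $\|\cdot\|$.
\end{example}

We turn to $\bM_2(\IR)=\bV_1\oplus\bV_2$. Write its elements as $z+w$ with $z\in\bV_1$ and
$w\in\bV_2$, and let $|\cdot|$ be the spectral norm, which is Euclidean on each plane. The
maps $X\mapsto UXV$ with rotations $U,V$ rotate the two planes independently.
Transposition reflects $\bV_1$ and fixes $\bV_2$, and multiplication by a reflection
interchanges the planes. So the standard maps are exactly the Frobenius isometries
permuting $\bV_1,\bV_2$. It also follows that
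\[
\|z+w\|=N(|z|,|w|),\qquad\text{where}\quad N(s,t)=\|\diag(s+t,s-t)\|.
\]
The norm $N$ is symmetric and even in each variable. Put
$\Delta_\lambda(z+w)=z+\lambda w$. As the spectral norm is treated in
\cite[Theorem~1.3]{LTWW}, the following result completes the classification.

\begin{theorem}\label{t:two}
Let $\|\cdot\|$ be a unitarily invariant norm on $\bM_2(\IR)$ which is neither strictly
convex nor a multiple of the spectral norm.
\begin{itemize}
\item[(a)] If $N(1,t)=N(1,0)$ for some $t>0$, then the preservers of rank at least two are
the positive multiples of standard maps.
\item[(b)] Otherwise, every linear map vanishing on $\bV_1$ or on $\bV_2$ is a preserver.
The other preservers of rank at least two are the maps $\gamma\Theta\Delta_\lambda$ with
$\gamma>0$, $\Theta$ standard and $\lambda\in\Lambda$, where $\Lambda$ is a discrete
multiplicative subgroup of $(0,\infty)$ depending on the norm.
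\end{itemize}
\end{theorem}

\begin{proof}
(a) Here $I_2+w$, $I_2+w'$ is a TEA pair for all small $w,w'\in\bV_2$. So a preserver
vanishing on $\bV_1$ has rank at most one, by \eqref{e:dim1}. If it preserves TEA pairs,
taking $w'=-w$ shows that it is zero. The same holds for $\bV_2$. A functional which is not
regular vanishes on $\bV_1$ or $\bV_2$. Together with Lemma~\ref{l:diag}, this shows that
preservers of rank at least two, as well as nonzero maps preserving TEA pairs, are
nondegenerate. The proof of Theorem~\ref{t:real} now applies without change.

(b) By convexity, $N$ is strictly increasing in each variable on the first quadrant. Hence
$z+w$, $z'+w'$ is a TEA pair if and only if $z,z'$ lie on a common ray, $w,w'$ lie on a
common ray, and $(|z|,|w|)$, $(|z'|,|w'|)$ is a TEA pair for $N$. In particular, the
projections $\pi_i$ onto $\bV_i$ send TEA pairs into rays. This gives the first assertion.

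Let $\Lambda$ be the set of $\lambda>0$ for which $(s,t)\mapsto(s,\lambda t)$ preserves the
TEA pairs of $N$ in the first quadrant. For such $\lambda$ the map $\Delta_\lambda$ is a
preserver. The set $\Lambda$ is a closed semigroup, and it is a group because $N$ is
symmetric. Since $\|\cdot\|$ is not strictly convex, $N$ is linear on some sector of the
quadrant. If $\Lambda=(0,\infty)$, then $N$ is locally linear in the open quadrant, so
$N(s,t)=c(s+t)$ there and $\|\cdot\|=cs_1$. This is excluded, so $\Lambda$ is discrete.

Let $T$ be a nondegenerate preserver. By Proposition~\ref{p:tea}, each $\pi_iT$ sends TEA
pairs into rays. By Lemma~\ref{l:generic} it has rank at most one or vanishes on one of the
planes, and by Lemma~\ref{l:diag} it vanishes on one of the planes in either case. As $T$
is nondegenerate, after composing with a standard map we have $T=T_1\oplus T_2$ with
nonzero maps $T_i$ on $\bV_i$. If $|z|=|w|=1$ and $T_1z,T_2w\ne0$, then restricting $T$ to
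the matrices $sz+tw$, $s,t\ge0$, shows that $|T_2w|/|T_1z|\in\Lambda$. Since $\Lambda$
contains no interval, $|T_1z|$ and $|T_2w|$ are constant on the unit circles. So $T$ has
the stated form.
\end{proof}

The group $\Lambda$ can be nontrivial. For $q>1$, let the unit ball of $N$ be the closed
convex hull of the points $(s,t)$ of the unit circle with $|t/s|\in q^{\mathbb Z}$. Then
case (b) holds with $\Lambda=q^{\mathbb Z}$.

\section{Results on Hilbert space operators}\label{s:op}

Let $H_1,H_2$ be Hilbert spaces over $\IF$, and let $k$ be an integer with
$2\le k\le\min(\dim H_1,\dim H_2)$. Let $\cA$ be a subspace of $B(H_1,H_2)$ containing the
space $\cF$ of finite rank operators. We equip it with the Ky-Fan $k$-norm
\[
\|A\|_{(k)}=\sup\{|\tr(W^*A)|: W\text{ is a partial isometry of rank }k\}.
\]
The next theorem assumes no continuity, injectivity or surjectivity.

\begin{theorem}\label{t:op}
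Let $T$ be a preserver of rank at least two from $(\cA,\|\cdot\|_{(k)})$ into any normed
space over $\IF$. Then there is $\gamma>0$ such that
\[
\|TA\|=\gamma\|A\|_{(k)}\qquad(A\in\cA),
\]
unless $\cA=\bM_n(\IR)$ with $n=k+1$ even. In that case there are $\gamma>0$ and
$c\in[-1,1]$ such that
\begin{equation}\label{e:exc}
\|TA\|=\gamma\bigl(\|A\|_{(k)}+c\,\sgn(\det A)\,s_n(A)\bigr)\qquad(A\in\cA).
\end{equation}
Conversely, all such linear maps preserve TEA pairs, and every $c\in[-1,1]$ occurs.
\end{theorem}

In the following lemmas $T$ is as in the theorem and $\phi(A)=\|TA\|$. We now write $J(A)$
for the set of linear functionals $g$ on $\cA$ with $|g|\le\phi$ and $g(A)=\phi(A)$. We
apply \eqref{e:HB} and Lemma~\ref{l:functional} to the seminorm $\phi$ by composing
functionals with $T$. For a partial isometry $W$ of rank $k$, put
\begin{align*}
W^\perp&=\{Z\in\cA: W^*Z=0,\ ZW^*=0\},\\
\cC_W&=\{WP+Z:\ P=W^*WP\ge0,\ Z\in W^\perp,\ s_1(Z)\le s_k(P)\}.
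\end{align*}
For square matrices, $\cC_W$ is a unitary translate of the cone $\cC$ of \cite{KLPS}. On
$\cC_W$ we have $\|A\|_{(k)}=\tr(W^*A)$, so its elements are pairwise TEA.

\begin{lemma}\label{l:finite}
The restriction of $T$ to $\cF$ has rank at least two.
\end{lemma}

\begin{proof}
Otherwise $\cA\ne\cF$, so both Hilbert spaces are infinite-dimensional, and
$T\cF=\IF\,TB$ for an operator $B$ of rank one. Each subspace $\{y:T(xy^*)=0\}$ has
codimension at most one. So we can successively choose orthonormal $x_1,\dots,x_k$ and
orthonormal $y_1,\dots,y_k$ such that $W=\sum x_iy_i^*$ satisfies $TW=0$ and
$B\in W^\perp$. Since $\cA=\cF+W^\perp$, we have $T\cA=T(W^\perp)$. The vectors
$TZ=T(W+Z)$, for contractions $Z\in W^\perp$, are pairwise parallel. By \eqref{e:dim1},
$T$ has rank at most one, a contradiction.
\end{proof}

\begin{lemma}\label{l:rankone}
The function $\psi(x,y)=\phi(xy^*)$ of unit vectors $x,y$ is a positive constant.
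\end{lemma}

\begin{proof}
By Lemma~\ref{l:finite} we may pass to sufficiently large finite-dimensional subspaces of
$H_1,H_2$. Then $T$ is nondegenerate; for $\bM_2(\IR)$ this follows as in the first lines
of the proof of Theorem~\ref{t:two}(a). For orthonormal pairs $x_1,x_2$ and $y_1,y_2$,
write $X_{ij}=x_iy_j^*$. By Rademacher's theorem and Lemma~\ref{l:generic}, for almost
every choice the Lipschitz function $\psi$ is differentiable at $(x_1,y_1)$ and at
$(x_2,y_2)$, and $TX_{11},TX_{22}$ are independent. Fix such a choice.

For $|\mu|=1$, the points of the segment from $X_{11}$ to $\mu X_{22}$ are pairwise
parallel, since $k\ge2$. Lemma~\ref{l:functional} gives $g_\mu\in J(X_{11})$ with
$|g_\mu|=\phi$ on this segment. Also $\omega_\mu g_\mu\in J(X_{22})$ for a unimodular
$\omega_\mu$. If $g\in J(X_{ii})$, then $\psi(x,y)-\re g(xy^*)$ has a minimum at
$(x_i,y_i)$, so the derivative of $\psi$ there determines $g(X_{12})$ and $g(X_{21})$.
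Hence neither $v=(g_\mu(X_{12}),g_\mu(X_{21}))$ nor $\omega_\mu v$ depends on $\mu$.

If $v\ne0$, then $\omega_\mu$ is constant, so all $g_\mu$ agree on the span of
$X_{11},X_{22}$. Then $\phi=|g_1|$ on this span, which contradicts the independence of
$TX_{11},TX_{22}$. So $v=0$, and the derivative of $\psi$ at $(x_1,y_1)$ vanishes in the
directions $(x_2,0)$ and $(0,y_2)$. Moreover, $\psi$ is unchanged when $x$ or $y$ is
multiplied by a unimodular scalar. By Fubini's theorem, the derivative of $\psi$ is zero
almost everywhere. So $\psi$ is constant, and the constant is positive because
$T\cF\ne0$.
\end{proof}

We rescale $T$ so that $\psi=1$. Then $\phi$ is at most the trace norm on $\cF$. On the
operators between any two finite-dimensional subspaces, a functional $g$ with $|g|\le\phi$
has the form $\langle\cdot,G\rangle$ with $G$ a contraction. If
$W=\sum_{i\le r}x_iy_i^*$ with orthonormal $x_i$ and orthonormal $y_i$, then
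\begin{equation}\label{e:G}
g(W)=r\quad\Longleftrightarrow\quad Gy_i=x_i\ \text{ and }\ G^*x_i=y_i\quad(i\le r).
\end{equation}

\begin{lemma}\label{l:cone}
Let $W$ be a partial isometry of rank $k$. Then $\phi(W)=k$, all $g\in J(W)$ have the same
restriction $\delta_W$ to $W^\perp$, and
\begin{equation}\label{e:cone}
\phi(WP+Z)=|\tr P+\delta_W(Z)|\qquad(WP+Z\in\cC_W).
\end{equation}
\end{lemma}

\begin{proof}
Write $W=\sum_{i\le k}x_iy_i^*$ and $W_r=\sum_{i\le r}x_iy_i^*$. We know that
$\phi(W_1)=1$. Suppose $\phi(W_r)=r$ with $r<k$, and put $x=(x_r+x_{r+1})/\sqrt2$ and
$y=(y_r+y_{r+1})/\sqrt2$. Both $W_r$ and $xy^*$ lie in $\cC_W$, so some $g\in J(W_r)$ has
$|g(xy^*)|=1$. That is, $Gy=\mu x$ with $|\mu|=1$. Taking the inner product with $x_r$ and
using \eqref{e:G}, we get $\mu=1$. Thus $Gy_{r+1}=x_{r+1}$ and $\phi(W_{r+1})=r+1$. By
induction, $\phi(W)=k$.

If $Z\in W^\perp$ is a contraction, then $W+tZ\in\cC_W$ for $|t|\le1$. By
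Lemma~\ref{l:functional}, $t\mapsto\phi(W+tZ)$ is differentiable at $0$, so $\re g(Z)$ is
the same for all $g\in J(W)$. By linearity, so is $g(Z)$. Finally, $g(WP)=\tr P$ by
\eqref{e:G}, and \eqref{e:cone} follows from \eqref{e:HB}.
\end{proof}

\begin{lemma}\label{l:delta}
Unless $\cA=\bM_{k+1}(\IR)$, we have $\delta_W=0$ for every $W$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $Z=x_0y_0^*$ with unit vectors $x_0,y_0$. Let
$W(t)=\sum_{i=1}^kx_i(t)y_i^*$, where $x_0,x_1(t),\dots,x_k(t)$ and $y_0,\dots,y_k$ are
orthonormal systems, and assume that $\langle W(t),W(s)\rangle=k+O((t-s)^2)$. For
$g\in J(W(s))$, formulas \eqref{e:G} and \eqref{e:cone} give
\[
\phi(W(t)+Z)\ge|g(W(t)+Z)|\ge\phi(W(s)+Z)-O((t-s)^2).
\]
Interchanging $s$ and $t$, we see that $\phi(W(t)+Z)$ is constant.

Now fix orthonormal systems $x_0,\dots,x_k$ and $y_0,\dots,y_k$, and for unimodular
scalars $\mu_i$ put
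\[
h(\mu_0,\dots,\mu_k)=\phi\Bigl(\sum_{i=0}^k\mu_ix_iy_i^*\Bigr).
\]
We claim that $h$ is constant. Over $\IC$, multiply two of the terms by $e^{it}$ and
$e^{-it}$, and let a third term play the role of $Z$; it exists since $k\ge2$. The
observation shows that $h$ depends only on $\mu_0\cdots\mu_k$. As $h$ is also invariant
under a common unimodular factor, it is constant. Over $\IR$, one of the two spaces has
dimension greater than $k+1$. By symmetry, assume that there is a unit vector $x$
orthogonal to all $x_i$. Replace one $x_i$ by $(\cos t)x_i+(\sin t)x$, $0\le t\le\pi$, and
let another term play the role of $Z$. The observation shows that $h$ does not depend on
$\mu_i$. This proves the claim.

For $W=\sum_{i\ge1}x_iy_i^*$, it follows from \eqref{e:cone} that
$|k+\mu\delta_W(x_0y_0^*)|$ is the same for all unimodular $\mu$. So
$\delta_W(x_0y_0^*)=0$, and every $\delta_W$ vanishes on $W^\perp\cap\cF$.

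If $\cA\ne\cF$, choose a partial isometry $W'\in W^\perp$ of rank $k$. For a contraction
$Z\in W^\perp\cap W'^\perp$, two applications of \eqref{e:cone} give
\[
|k\pm\delta_W(Z)|=\phi\bigl(W\pm(W'+Z)\bigr)=\phi(W'+Z\pm W)=|k+\delta_{W'}(Z)|.
\]
Thus $\re\delta_W$, and hence $\delta_W$, vanishes on $W^\perp\cap W'^\perp$. This subspace
and $W^\perp\cap\cF$ span $W^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:op}]
First let $\cA\ne\bM_{k+1}(\IR)$. By Lemmas~\ref{l:cone} and \ref{l:delta},
$\phi=\|\cdot\|_{(k)}$ on every $\cC_W$. Let $A\in\cA$ and $\varepsilon>0$. By the polar
decomposition and the spectral theorem, there is $B\in B(H_1,H_2)$ with
$s_1(A-B)\le\varepsilon$ such that $B^*B$ has finite spectrum. Splitting off its $k$
largest singular values, we write $B=WP+Z'$ as in the definition of $\cC_W$, except that
$Z'$ need not lie in $\cA$. Put
\[
Z=(I-WW^*)A(I-W^*W)\in W^\perp,\qquad A'=WP+\varepsilon W+Z.
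\]
Since $s_1(Z-Z')\le\varepsilon$, we have $A'\in\cC_W$ and $s_1(A-A')\le3\varepsilon$. The
rank of $A-A'$ is at most $2k$, so both $\phi(A-A')$ and $\|A-A'\|_{(k)}$ are at most
$6k\varepsilon$. Letting $\varepsilon\to0$ gives $\phi(A)=\|A\|_{(k)}$.

Now let $\cA=\bM_n(\IR)$ with $n=k+1$. Let $U$ be orthogonal and $x$ a unit vector, and put
$Z=xx^tU$ and $W=U-Z$. Since $|\delta_W(Z)|\le1$, we have $\phi(W\pm Z)=k\pm\delta_W(Z)$.
So $\phi(U)-k$ changes sign when $U$ is multiplied by the reflection $I-2xx^t$. Hence
$\phi(U)=k+c\det U$ with $|c|\le1$, and $c=0$ for odd $n$ because $\phi(-U)=\phi(U)$. For
$A=WP+tZ\in\cC_W$, formula \eqref{e:cone} becomes
\begin{equation}\label{e:lin}
\phi(A)=\tr P+ct\det(W+Z)=\|A\|_{(k)}+c\,\sgn(\det A)\,s_n(A).
\end{equation}
The cones $\cC_W$ cover $\bM_n(\IR)$, so \eqref{e:exc} follows.

For the converse, only \eqref{e:exc} needs comment. By \eqref{e:face}, applied with a $W$
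for which $\langle A+B,W\rangle=\|A+B\|_{(k)}$, each TEA pair $A,B$ lies in a common cone
$\cC_W$. The second equality in \eqref{e:lin} shows that the right side of \eqref{e:exc}
is linear there. So TEA pairs are preserved. Finally, by \cite{MT},
\[
\max\{\tr(U^tA): U^tU=I,\ \det U=\pm1\}=\|A\|_{(n-1)}\pm\sgn(\det A)\,s_n(A).
\]
For even $n\ge4$ these two functions are norms, and so are their convex combinations. The
identity map into these normed spaces realizes every $c\in[-1,1]$.
\end{proof}

\section{Final remarks and future study}\label{s:final}

\begin{enumerate}
\item Theorems~\ref{t:complex} and \ref{t:real} fail for general norm ideals of compact
operators on $\ell_2$, even for bounded bijective maps. Consider the Banach ideal on which
$\|X\|_0=\sup_j\|X\|_{(j)}/\log(1+j)$ is finite. It consists of Hilbert--Schmidt operators.
Put
\[
\tau(X)=\limsup_{j\to\infty}\frac{\|X\|_{(j)}}{\log(1+j)},\qquad
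\nu(X)=\varepsilon(\|X\|_0+\|X\|_F),
\]
and $\|X\|=\max\{\tau(X),\nu(X)\}$. This is an equivalent unitarily invariant norm. The
seminorm $\tau$ vanishes on finite rank operators, and $\nu$ is strictly convex. For small
$\varepsilon>0$, the operator $X_0=\diag(1,\frac12,\frac13,\dots)$ has
$\nu(X_0)<\tau(X_0)$. Then $\|X_0+tE_{11}\|$ is constant for small $t$, so $\|\cdot\|$ is
not strictly convex.

Let $TX=(I-\frac12E_{11})X$. This bijective contraction preserves $\tau$. An independent
TEA pair $A,B$ must satisfy $\tau(A+B)=\|A\|+\|B\|$, and therefore
\[
\|TA+TB\|\ge\tau(A+B)\ge\|TA\|+\|TB\|.
\]
So $T$ preserves TEA pairs. It is not a multiple of an isometry, since
$TE_{11}=\frac12E_{11}$ and $TE_{22}=E_{22}$.

\item The finite rank operators are not dense in this ideal. We do not know whether such a
bijective example exists in a norm ideal in which they are dense.

\item An arbitrary target space, as in Theorem~\ref{t:op}, cannot be allowed for every
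unitarily invariant norm that is not strictly convex. The identity map from
$(\bM,\|\cdot\|_{(1)}+\|\cdot\|_{(2)})$ to $(\bM,\|\cdot\|_{(1)})$ preserves TEA pairs and
is not a multiple of an isometry. One may ask for which unitarily invariant norms all
preservers of rank at least two, into all normed spaces, are multiples of isometries.
\end{enumerate}

\end{document}
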